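# A Small Complex for Cables of Thin Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Petkova's computation of the bigraded knot Floer homology and the $\tau$ invariant of the $(p,pn+1)$-cables of a thin knot. We replace the bordered tensor product by a quotient with $U$-torsion, whose homology can be read off for all $\tau(K)$ and $n$ at once.

## 1. Introduction

Ozsváth and Szabó [9] and Rasmussen [13] associate to a knot $K\subset S^3$ a filtered complex $CFK^-(K)$ over $\mathbb F[U]$, where $\mathbb F=\mathbb F_2$. Its associated graded complex $gCFK^-(K)$ has a Maslov grading $M$ and an Alexander grading $A$. The homology of $gCFK^-(K)$ is $HFK^-(K)$, and its homology after setting $U=0$ is $\widehat{HFK}(K)$, which categorifies the Alexander polynomial $\Delta_K(t)$.

We call $K$ *thin* if $A-M$ is constant on $\widehat{HFK}(K)$. We write $K_{p,q}$ for the cable that winds $p$ times along $K$ and $q$ times around it. Our goal is the following theorem.

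**Theorem 1** (Petkova [12]). *Let $K$ be thin, and let $p>1$ and $n$ be integers. The bigraded homotopy type of $gCFK^-(K_{p,pn+1})$, and hence $\widehat{HFK}(K_{p,pn+1})$, depends only on $\tau(K)$, $\Delta_K(t)$, $p$ and $n$. It is given explicitly by Propositions 5 and 6. Moreover,*

$$
\tau(K_{p,pn+1})=p\tau(K)+\frac{np(p-1)}2+
\begin{cases}
0&\text{if }\tau(K)>0,\text{ or if }\tau(K)=0\text{ and }n\ge0,\\
p-1&\text{otherwise.}
\end{cases}
$$

The proof in [12] tensors the bordered invariants of the pattern and the companion. It lists the differential in nine cases, grades some thirty families of generators, and normalizes the gradings by further case analysis. Hom [6] extended the formula for $\tau$ to all knots. Hanselman and Watson [5] describe arbitrary cables by immersed curves. Their theorem rests on a trimodule computation, loop calculus and the classification in [4], and one still needs the structure of thin complexes to deduce Theorem 1 from it. There are also satellite formulas of W. Chen [2], based on [4], and of D. Chen, Zemke and Zhou [1], based on the link surgery formula.

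We keep Petkova's decomposition of the cable. From bordered Floer homology we use only the pairing theorem and the formula for a knot complement, both from [8]. Three observations replace the case analysis.

- Half of the meridional generators of the pattern generate an acyclic subcomplex of the tensor product. The quotient is not free over $\mathbb F[U]$, but it splits, with no change of basis, into pieces with at most four generators.
- All relative gradings come from iterating one affine map of $\mathbb Z^2$.
- The absolute Alexander grading follows from $\Delta'(1)=0$.

We assume no result of [12]. Lemmas 2 and 3 are due to Petkova, and we prove them here. The first is a case of the decomposition of double complexes into squares and zigzags [7, 14], and we borrow from that subject the device of splitting off free modules. The function $e$ of Section 5 is an algebraic counterpart of the sorting of arcs by their ends in [5]. Its value $e(\eta)$ plays the role of Hom's invariant $\varepsilon$.

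## 2. Preliminaries on knot Floer and bordered Floer homology

We use the bigrading $(N,A)$, where $N=M-2A$. The differential of $gCFK^-$ has degree $(-1,0)$, and $U$ has degree $(0,-1)$. For any knot $J$, the module $HFK^-(J)$ is a sum of cyclic torsion modules and one copy of $\mathbb F[U]$. The latter is generated in bigrading $(0,-\tau(J))$; see [11, Lemma A.2] and [8, Section 11.3].

Since $\mathbb F[U]$ is a graded principal ideal domain, $gCFK^-(J)$ is homotopy equivalent to the minimal free resolution of $HFK^-(J)$. A summand $\mathbb F[U]/U^d$ generated in bigrading $(N,A)$ gives two generators $f,f'$, in bigradings $(N,A)$ and $(N+1,A-d)$, with $\partial f'=U^df$. These and the generator of the free summand form a basis of $\widehat{HFK}(J)$. It therefore suffices to compute $HFK^-$ as a bigraded module.

The torus algebra has idempotents $\iota_0,\iota_1$ and chords $\rho_I$, for $I\in\{1,2,3,12,23,123\}$. A type $D$ structure is a space $V_0\oplus V_1$ with coefficient maps $D_I$. Writing $bx$ for $b\otimes x$, its box tensor product with an $\mathcal A_\infty$-module has differential

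$$
\partial(bx)=\sum m(b,\rho_{I_1},\dots,\rho_{I_l})\,D_{I_l}\cdots D_{I_1}x .
$$

The grading group $G$ consists of triples of half-integers $(m;i,j)$ with $i+j\in\mathbb Z$, multiplied by

$$(m;i,j)(m';i',j')=(m+m'+ij'-i'j;\ i+i',\ j+j').$$

Put $\lambda=(1;0,0)$, and adjoin a central element $u$, the degree of $U$, to obtain $\widetilde G$. The gradings $r_I$ of the chords are multiplicative, with

$$r_1=(-\tfrac12;\tfrac12,-\tfrac12),\qquad r_2=(-\tfrac12;\tfrac12,\tfrac12),\qquad r_3=(-\tfrac12;-\tfrac12,\tfrac12).$$

Set $\gamma=r_{23}=(-\frac12;0,1)$ and $\theta=\lambda r_{12}=(\frac12;1,0)$. We need only the identities

$$\lambda r_3r_2=\gamma,\qquad r_1\gamma=\lambda\gamma r_1,\qquad \theta\gamma=\lambda^2\gamma\theta. \tag{1}$$

The module $CFA^-$ of a pattern in the solid torus is graded by $\langle g\rangle\backslash\widetilde G$, and $\widehat{CFD}$ of a knot complement by $\widetilde G/\langle h\rangle$. Here $g$ and $h$ are the gradings of generating periodic domains. The structure maps satisfy

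$$
gr\,m(b,\rho_{I_1},\dots,\rho_{I_l})=\lambda^{l-1}gr(b)\,r_{I_1}\cdots r_{I_l},\qquad gr(D_Ix)=\lambda^{-1}r_I^{-1}gr(x). \tag{2}
$$

Let $\mathcal H$ be a provincially admissible, doubly pointed bordered diagram for a pattern. Let $J$ be the knot obtained by gluing it to the $n$-framed complement of $K$. The **pairing theorem** [8, Theorem 11.19 and Section 11.4] states that, for a bounded model of $\widehat{CFD}(K,n)$,

$$gCFK^-(J)\simeq CFA^-(\mathcal H)\boxtimes\widehat{CFD}(K,n). \tag{3}$$

The double coset $gr(b)\,gr(x)\in\langle g\rangle\backslash\widetilde G/\langle h\rangle$ gives the relative bigrading of $bx$, with $\lambda$ acting on $(N,A)$ by $(1,0)$ and $u$ by $(0,-1)$.

## 3. $\widehat{CFD}$ of the companion

From now on $K$ is thin, $\tau=\tau(K)$, and $V_0=\widehat{HFK}(K)$.

### 3.1. Squares and a staircase

Take a reduced model $V_0[U]$ of $CFK^-(K)$. Suppose that $U^lx'$ appears in $\partial x$ and lies $k\ge0$ levels lower in the Alexander filtration. Thinness gives $1=M(x)-M(x')+2l=k+l$. Hence $\partial=\partial_z+U\partial_w$, where $\partial_z$ and $\partial_w$ are maps of $V_0$ of Alexander degrees $-1$ and $+1$. Since $\partial^2=0$, they are commuting differentials.

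Each has homology $\widehat{HF}(S^3)=\mathbb F$. For $\partial_z$ it lies in $A=\tau$ and $M=0$, and for $\partial_w$ it lies in $A=-\tau$ [10]. In particular $M=A-\tau$ on $V_0$. We draw $\partial_z$ by *vertical* arrows and $\partial_w$ by *horizontal* arrows.

A *square* is a summand of $V_0$ with a homogeneous basis $x,\ \partial_zx,\ \partial_wx,\ \partial_z\partial_wx$. The *staircase* has one generator in each Alexander grading from $-|\tau|$ to $|\tau|$, with consecutive generators joined alternately by vertical and horizontal arrows. Its generator $\xi$ in grading $\tau$ meets no vertical arrow, and its generator $\eta$ in grading $-\tau$ meets no horizontal arrow. Thus $\xi$ and $\eta$ are targets of arrows if $\tau>0$, sources if $\tau<0$, and equal if $\tau=0$.

**Lemma 2.** *$V_0$ is the direct sum of the staircase and some squares. The number $q_s$ of squares with $A(x)=s$ is determined by*

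$$(t^{-1}+2+t)\sum_s q_st^s=(-1)^\tau\Delta_K(-t)-\sum_{|s|\le|\tau|}t^s. \tag{4}$$

*Proof.* Regard $V_0$ as a graded module over $\Lambda=\mathbb F[\partial_z,\partial_w]/(\partial_z^2,\partial_w^2)$. Suppose that $x$ is homogeneous and $\partial_z\partial_wx\ne0$. Choose a homogeneous functional $f$ with $f(\partial_z\partial_wx)=1$. Then $W=\{v: f(\Lambda v)=0\}$ is a graded submodule of codimension at most $4$. Every nonzero $\omega\in\Lambda$ divides $\partial_z\partial_w$, so $\omega x\notin W$. Thus $\Lambda x$ is a square with complement $W$. Squares are acyclic for both differentials, so after splitting them off we may assume that $\partial_z\partial_w=0$.

Now both differentials vanish on $T=\operatorname{im}\partial_z+\operatorname{im}\partial_w$. If $S$ is a graded complement of $T$, the module is the sum of two strings

$$\cdots\xrightarrow{\partial_w}T_{s-1}\xleftarrow{\partial_z}S_s\xrightarrow{\partial_w}T_{s+1}\xleftarrow{\partial_z}S_{s+2}\xrightarrow{\partial_w}\cdots,$$

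one for each parity of $s$. The homology of either differential is the sum of the kernels and cokernels of the maps bearing its label. So all but two of the maps are isomorphisms, and across each of those two the dimension changes by one. The strings vanish far out in both directions. Hence one string is zero, and the other is a run of one-dimensional spaces joined by isomorphisms. Its ends carry the two homologies, so it is the staircase.

Finally, $(-1)^\tau\Delta_K(-t)$ is the Poincaré polynomial of $V_0$, which gives (4). $\square$

### 3.2. The type $D$ structure and its grading

The basis of Lemma 2 is both vertically and horizontally simplified, with all arrows of length one. For such a basis, [8, Theorems 11.26 and A.11] give the following model $V_0\oplus V_1$ of $\widehat{CFD}(K,n)$; see also the summary in [3, Section 2]. Each arrow $x\to x'$ contributes one generator of $V_1$:

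$$x\xrightarrow{D_1}\kappa_x\xleftarrow{D_{123}}x'\quad\text{(vertical)},\qquad\qquad x\xrightarrow{D_3}\ell_{x'}\xrightarrow{D_2}x'\quad\text{(horizontal)}.$$

The remaining generators and maps form the unstable chain:

$$
\begin{array}{ll}
\xi\xrightarrow{D_1}\mu_\tau\xleftarrow{D_{23}}\cdots\xleftarrow{D_{23}}\mu_{n-\tau+1}\xleftarrow{D_3}\eta&\text{if }n<2\tau,\\[2pt]
\xi\xrightarrow{D_{12}}\eta&\text{if }n=2\tau,\\[2pt]
\xi\xrightarrow{D_{123}}\mu_{\tau+1}\xrightarrow{D_{23}}\cdots\xrightarrow{D_{23}}\mu_{n-\tau}\xrightarrow{D_2}\eta&\text{if }n>2\tau.
\end{array}
$$

Here $D_{23}$ raises the index of $\mu$ by one. The same theorems give $h=\theta\gamma^n$, and $gr(x)=[N(x),A(x)]$ for $x\in V_0$, where we write

$$[\nu,s]=\lambda^\nu\gamma^{-s}\langle h\rangle .$$

By (1), $\theta\gamma^{-s}=\lambda^{-2(s+n)}\gamma^{-(s+n)}h$. So $\theta$ acts by an affine map:

$$\theta[\nu,s]=[\nu-2s-2n,\ s+n],\qquad \theta^j[\nu,s]=[\nu-2js-nj(j+1),\ s+nj]. \tag{5}$$

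Put $|x|=gr(x)$ for $x\in V_0$, and $|y|=r_1\,gr(y)$ for $y\in V_1$. By (1) and (2), nonzero values of the coefficient maps satisfy

$$|D_1x|=\lambda^{-1}|x|,\qquad |y|=\theta\,|D_2y|,\qquad |D_{23}y|=\lambda^{-2}\gamma^{-1}|y|.$$

These rules grade every generator. If $A(x)=s$, then

$$|x|=[-s-\tau,\,s],\qquad|\kappa_x|=[-s-\tau-1,\,s],\qquad|\ell_x|=[-3s-\tau-2n,\ s+n]. \tag{6}$$

On the unstable chain,

$$|\mu_s|=[-2s-1,\,s]\ \text{ if }n<2\tau,\qquad|\mu_s|=[-2s,\,s]\ \text{ if }n>2\tau. \tag{7}$$

## 4. $CFA^-$ of the pattern

We describe the diagram of [12] in coordinates. Puncture $\mathbb R^2/\mathbb Z^2$ at the lattice point, and let the $\alpha$-arcs be the horizontal and vertical unit edges, with idempotents $\iota_0$ and $\iota_1$. The southwest quadrant at the puncture contains $z$. The northwest, northeast and southeast quadrants are $\rho_1,\rho_2,\rho_3$. Let $w=(\frac14,\frac12)$, and let $\beta$ be the image of the sawtooth $\tilde\beta$ with successive vertices

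$$\dots,\ (\tfrac12,0),\ (p-\tfrac12,\tfrac12),\ (\tfrac12,1),\ (p-\tfrac12,\tfrac32),\ \dots$$

Since $\tilde\beta$ is a periodic graph over the vertical axis, $\beta$ is embedded. This gives a diagram $\mathcal H$ for a solid torus with vertical meridian and horizontal longitude. It has no provincial periodic domains.

To see the knot, join the lift of $z$ near $(0,1)$ to the lift $(p-\frac34,\frac12)$ of $w$ by a segment, which misses all lifts of $\beta$. Continue by a segment to the lift of $z$ near $(p,1)$, which misses the $\alpha$-arcs. On the torus, the first segment spirals down an annulus. The second is pushed to the other side of the surface and climbs back across the other $p-1$ strands. So the pattern is the closure of the braid $(\sigma_1\cdots\sigma_{p-1})^{\pm1}$, and the knot in (3) is

$$J=K_{p,pn\pm1},$$

with a sign independent of $K$ and $n$. We check in Section 6 that the sign is $+$.

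The curve $\beta$ meets the horizontal arc in one point $a$. For $1\le k\le p-1$, each tooth of $\tilde\beta$ meets the line $L_k=\{k\}\times\mathbb R$ in a lower point $c_k$ and an upper point $b_k$. Going up $\tilde\beta$, we pass

$$a,\ c_1,\dots,c_{p-1},\ b_{p-1},\dots,b_1,\ a,\ \dots$$

Below, $\rho^{\,i}$ stands for $i$ consecutive inputs equal to $\rho$.

**Lemma 3.** *Apart from the action of the idempotents, the operations of $CFA^-(\mathcal H)$ are the following, for $i\ge0$, $1\le k\le p-1$ and $1\le j<k$:*

$$
\begin{aligned}
m(b_k)&=U^{p-k}c_k, & m(a,\rho_3,\rho_{23}^{\,i},\rho_2)&=U^{p(i+1)}a,\\
m(a,\rho_{12}^{\,k-1},\rho_1)&=c_k, & m(a,\rho_3,\rho_{23}^{\,i},\rho_2,\rho_{12}^{\,k-1},\rho_1)&=U^{pi+k}b_k,\\
m(c_j,\rho_2,\rho_{12}^{\,k-j-1},\rho_1)&=c_k, & m(b_j,\rho_2,\rho_{12}^{\,k-j-1},\rho_1)&=U^{k-j}b_k.
\end{aligned}
$$

*Proof.* In genus one, the operations count immersed disks that miss $z$ and have convex corners at the two generators. Each contributes $U^{n_w}$ once, by the Riemann mapping theorem (compare [2, Section 2.1]). Lift such a disk to the plane so that its $\beta$-side lies on $\tilde\beta$. Its $\alpha$-side is a path in the grid from the input to the output, with the disk on its left.

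The disk can cover a corner of a unit square only if $\tilde\beta$ separates that corner, within the square, from the corner containing $z$. So the quadrant $\rho_3$ can occur only on $L_0$, and $\rho_1$ only on $L_1,\dots,L_{p-1}$. In particular $\rho_{123}$ does not occur. The other chords change the heading of the path as follows:

$$\rho_3:\mathrm W\to\mathrm S,\quad\rho_{23}:\mathrm S\to\mathrm S,\quad\rho_2:\mathrm S\to\mathrm E,\quad\rho_{12}:\mathrm E\to\mathrm E,\quad\rho_1:\mathrm E\to\mathrm N.$$

No path can end heading west. A path that ends heading south has no chords, and runs from $b_k$ to $c_k$. A path that ends heading east runs from $a$ to $a$ with chords $\rho_3,\rho_{23}^{\,i},\rho_2$. These give the first row.

Suppose that the path ends heading north on $L_k$. Reading it backwards, we see that it starts at one of the following points, and is determined by its endpoints:

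- the lift of $a$ at the bottom of the final tooth, or a higher lift of $a$;
- a point $b_j$ or $c_j$ of that tooth with $j<k$;
- the point $c_k$ of that tooth.

At the final convex corner, the boundary turns westward along $\tilde\beta$. From $c_k$ this leads down $\tilde\beta$, so the input is the bottom lift of $a$ or some $c_j$. From $b_k$ it leads up, so the input is a higher lift of $a$ or some $b_j$. These are the other four families.

Each path found, closed up along $\tilde\beta$, bounds an embedded disk. The powers of $U$ count the lifts of $w$ inside it. $\square$

The disk for $m(a,\rho_3,\rho_2)$ has one copy of $\beta$ in its boundary, so it generates the periodic domains. By (1) and (2), we may take

$$g=\gamma u^{-p},\qquad gr(a)=\langle g\rangle,\qquad gr(c_k)=\langle g\rangle\,\theta^{k-1}r_1. \tag{8}$$

**Note.** The model of Section 3.2 is not always bounded, but it may still be used in (3). Indeed, each matrix entry of a homogeneous map between box tensor products has a power of $U$ fixed by the gradings. By Lemma 3, only finitely many operations carry that power. So the sums defining $CFA^-(\mathcal H)\boxtimes-$ are finite on all finite graded type $D$ structures, morphisms and homotopies, and this functor preserves graded homotopy equivalences.

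## 5. The tensor product and its quotient

In this section $x$ and $y$ range over the bases of $V_0$ and $V_1$, and we set $c_p=0$. Define

$$E=\bigoplus_x\mathbb F[U]\cdot ax\ \oplus\ \bigoplus_y\bigoplus_{k=1}^{p-1}\big(\mathbb F[U]/U^{p-k}\big)\cdot c_ky .$$

Define $\phi(x)\in E$ and an integer $e(x)$ by

$$
\big(\phi(x),\,e(x)\big)=
\begin{cases}
(c_1D_1x,\ p-1)&\text{if }D_1x\ne0,\\
(c_2\kappa_\eta,\ p-2)&\text{if }x=\xi\text{ and }n=2\tau<0,\\
(0,\ 0)&\text{otherwise.}
\end{cases}
$$

In each case $\phi(x)$ generates a module $\mathbb F[U]/U^{e(x)}$.

**Lemma 4.** *$HFK^-(J)$ is the homology of $E$ with the differential*

$$\partial(ax)=U^p\,a\,\partial_wx+\phi(x),\qquad\partial(c_ky)=c_{k+1}D_1D_2y.$$

*Proof.* In the tensor product (3), let $Z$ be the $\mathbb F[U]$-span of all $b_ky$ and $U^{p-k}c_ky$. By Lemma 3 it is a subcomplex, filtered by $k$. The associated graded differential is $b_ky\mapsto U^{p-k}c_ky$, so $Z$ is acyclic. The quotient by $Z$ is $E$, with

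$$\partial(ax)=\sum_{i\ge0}U^{p(i+1)}a\,D_2D_{23}^iD_3x+\sum_kc_kD_1D_{12}^{k-1}x,\qquad\partial(c_jy)=\sum_{k>j}c_kD_1D_{12}^{k-j-1}D_2y .$$

By Section 3.2, $D_2D_3=\partial_w$, and $D_2D_{23}^iD_3=0$ for $i>0$. For $i>0$, the only nonzero value of $D_1D_{12}^i$ is $D_1D_{12}\xi=\kappa_\eta$, which occurs when $n=2\tau<0$. In that case $\xi$ is the source of a horizontal arrow, so it is not a value of $D_2$. The stated formulas follow. $\square$

**Proposition 5.** *$HFK^-(J)$ is the direct sum of the following cyclic modules, where $1\le k\le p-1$.*

| | One summand for each | Module | Generator |
|---|---|---|---|
| (i) | (a single summand) | $\mathbb F[U]$ | $U^{e(\eta)}a\eta$ |
| (ii) | horizontal arrow $x\to x'$ | $\mathbb F[U]/U^{p+e(x)-e(x')}$ | $U^{e(x')}ax'$ |
| (iii) | $c_ky$ with $D_1D_2y\ne0$ | $\mathbb F[U]/U$ | $U^{p-k-1}c_ky$ |
| (iv) | other $c_ky$, not of the form $\phi(x)$ or $\partial(c_{k-1}y')$ | $\mathbb F[U]/U^{p-k}$ | $c_ky$ |

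*Proof.* Each of $D_1$ and $D_2$ takes the basis elements that it does not kill to distinct basis elements. Also, $\eta$ is not a value of $D_2$ when $n=2\tau$. Hence the nonzero elements $\phi(x)$ and $\partial(c_ky)$ are pairwise distinct generators of $E$. None of them is a generator $c_ky$ with $D_1D_2y\ne0$, because $D_2D_1=0$. Finally, every $x\neq\eta$ lies on exactly one horizontal arrow. So $E$ is the direct sum of the following complexes.

(i) The complex $a\eta\mapsto\phi(\eta)$. This is the surjection $\mathbb F[U]\to\mathbb F[U]/U^{e(\eta)}$, whose kernel is generated by $U^{e(\eta)}a\eta$.

(ii) For each horizontal arrow, the complex $ax\mapsto U^pax'+\phi(x)$, $\ ax'\mapsto\phi(x')$. Its homology is generated by $f=U^{e(x')}ax'$ and $\phi(x)$, with relations $U^{p-e(x')}f=\phi(x)$ and $U^{e(x)}\phi(x)=0$.

(iii) The complexes $c_ky\mapsto c_{k+1}D_1D_2y$ with $D_1D_2y\neq0$. Each is the surjection $\mathbb F[U]/U^{p-k}\to\mathbb F[U]/U^{p-k-1}$.

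(iv) The remaining generators, with zero differential. $\square$

**Proposition 6.** *The bigrading $(N,A)$ of $ax$ is $\Gamma_0|x|$, and that of $c_ky$ is $\Gamma_{k-1}|y|$, where $|x|$ and $|y|$ are given by (6) and (7), and*

$$\Gamma_j[\nu,s]=\Big(\nu-2js-nj(j+1),\ \ p(s+nj)-\frac{np(p-1)}2\Big).$$

*Proof.* By (8), $gr(ax)=\langle g\rangle|x|$ and $gr(c_ky)=\langle g\rangle\theta^{k-1}|y|$. Since $g=\gamma u^{-p}$, the double coset $\langle g\rangle[\nu,s]$ contains $\lambda^\nu u^{-ps}$. It therefore has bigrading $(\nu+N_0,\ ps+A_0)$ for some constants $N_0$ and $A_0$. In view of (5), it remains to find these constants.

The free summand lies in $N=0$, and $|\eta|=[0,-\tau]$. So $N_0=0$.

For $|y|=[\nu,s]$, put $\chi(y)=(-1)^\nu$. By (5), this is the sign of every $c_ky$ in the Euler characteristic. The graded Euler characteristic of $E$ is that of $gCFK^-(J)$, namely $\Delta_J(t)/(1-t^{-1})$. Thus

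$$\Delta_J(t)=t^{A_0}\Delta_K(t^p)+\sum_{y}\sum_{k=1}^{p-1}\chi(y)\,t^{A(c_ky)}\,(1-t^{k-p}).$$

A symmetrized Alexander polynomial has $\Delta(1)=1$ and $\Delta'(1)=0$. Differentiating at $t=1$ gives

$$0=A_0+\frac{p(p-1)}2\sum_y\chi(y).$$

By (6), the generator of $V_1$ that comes from an arrow $x\to x'$ has sign $(-1)^{M(x')}$. The four signs of a square cancel. The $2|\tau|$ arrows of the staircase all have the sign of $\tau$, so they contribute $2\tau$. By (7), the unstable chain contributes $n-2\tau$. Hence $\sum_y\chi(y)=n$, and $A_0=-np(p-1)/2$. $\square$

By Lemma 2, all the data in Propositions 5 and 6 depend only on $\tau$, $\Delta_K$, $p$ and $n$. They give $gCFK^-(J)$ and $\widehat{HFK}(J)$ as explained in Section 2.

## 6. The $\tau$ invariant

*Proof of Theorem 1.* The free summand of $HFK^-(J)$ is generated by $U^{e(\eta)}a\eta$, so

$$\tau(J)=-A\big(U^{e(\eta)}a\eta\big)=p\tau+\frac{np(p-1)}2+e(\eta).$$

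Here $e(\eta)=p-1$ if $D_1\eta\ne0$, and $e(\eta)=0$ otherwise. By Section 3.2, $D_1\eta\ne0$ exactly when $\eta$ is the source of a vertical arrow, or $\eta=\xi$ and $n<2\tau$. That is, either $\tau<0$, or $\tau=0$ and $n<0$.

It remains to fix the sign in $J=K_{p,pn\pm1}$. Take $K$ to be the unknot and $n=1$. Then $\tau(J)=p(p-1)/2$, which exceeds the genus $(p-1)(p-2)/2$ of $T_{p,p-1}$. Since $\tau$ is at most the genus [10], the sign is $+$. Therefore $J=K_{p,pn+1}$ for all $K$ and $n$, and the theorem follows. $\square$

## 7. An example

Consider a square with generators $x$, $\partial_zx$, $x^+=\partial_wx$ and $x^0=\partial_z\partial_wx$. For any $\tau$ and $n$, Proposition 5 assigns to it the following $3p-2$ summands $\mathbb F[U]/U^d$.

| Generator | $d$ | Range |
|---|---|---|
| $U^{p-1}ax^+$ and $ax^0$ | $p$ | |
| $U^{p-k-1}c_k\ell_{x^+}$ | $1$ | $1\le k\le p-1$ |
| $c_k\ell_{x^0}$ | $p-k$ | $1\le k\le p-1$ |
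| $c_k\kappa_x$ | $p-k$ | $2\le k\le p-1$ |

For comparison with [12, Section 8], take the $(5,16)$-cable of $11n50$. Here $p=5$, $n=3$, $\tau=0$, and $\Delta_K=2t^{-2}-6t^{-1}+9-6t+2t^2$. Equation (4) gives $q_{-1}=q_0=q_1=2$. The staircase and unstable chain contribute the free summand and twelve torsion summands, generated by the $c_k\mu_s$. So $\widehat{HFK}$ of the cable has rank

$$1+2(12+6\cdot13)=181.$$

The top Alexander grading comes from $c_4\ell_{x^+}$ in the two squares with $A(x)=1$. These generators have $(N,A)=\Gamma_3[-12,5]=(-78,40)$, so $M=2$. The rank and the top term both agree with the polynomial in [12].
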